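# Submodular maximization with an unknown knapsack capacity: the optimal robustness ratio is 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Items are tried one at a time in a knapsack of unknown capacity. An item that fits is packed irrevocably, and one that does not is discarded. We prove that for every monotone submodular objective, some deterministic policy obtains at least half of the optimum at every capacity. The ratio 1/2 is best possible, and the best previous bound was about 0.358. We also give a polynomial-time algorithm that constructs a deterministic policy with ratio 0.45.

## 1. Introduction

Let $N$ be a set of $n$ items with sizes $s(i)>0$, and write $s(X)=\sum_{i\in X}s(i)$. Let $f:2^N\to\mathbb R_{\ge0}$ be monotone and submodular with $f(\emptyset)=0$, given by a value oracle. The capacity $C$ is unknown.

A *policy* tries items one at a time. If an item fits in the remaining capacity, it is packed irrevocably. Otherwise it is discarded and the policy may continue. Each choice may depend on the earlier outcomes. We allow a policy to stop early, since trying further items cannot lower its value. A policy is *$\alpha$-robust* if, for every $C$, it packs a set of value at least $\alpha\cdot\max\{f(O):s(O)\le C\}$. This is the problem SMPUC with cancellation of Kawase, Sumita and Fukunaga [4].

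### Previous results

- For additive $f$, Disser, Klimm, Megow and Stiller [3] gave a $1/2$-robust policy. They also proved that for every $\delta>0$ there is an additive instance on which no deterministic policy is $(1/2+\delta)$-robust.
- For submodular $f$, Kawase, Sumita and Fukunaga [4] gave a deterministic policy with ratio $2(1-1/e)/21\approx0.060$ and a randomized policy with expected ratio $(1-1/e)/2\approx0.316$. They asked whether submodular objectives admit a deterministic upper bound below $1/2$.
- Klimm and Knaack [5] gave a deterministic polynomial-time policy with ratio $1-e^{-\beta}\approx0.358$, where $e^\beta=2-\beta$. This is the ratio of Wolsey's greedy algorithm for known capacity [9]. They obtain better ratios when $f$ has curvature below 1.
- Münch, Raach and de Vries [7] matched Wolsey's ratio with a non-adaptive policy, assuming that every item fits in the empty knapsack.

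To our knowledge, $0.358$ was the best bound for general monotone submodular $f$, even allowing randomization or unbounded computation.

### New results

**Theorem 1.** *Every instance has a deterministic $1/2$-robust policy.*

By the upper bound of [3], this is optimal. It answers the question of [4] in the negative: submodular objectives have the same worst-case ratio as additive ones. The policy is explicit, but its decisions take exponential time to compute. In polynomial time we prove a slightly weaker bound.

**Theorem 2.** *For every $\varepsilon\in(0,1/7)$, a deterministic algorithm using $n^{O(1/\varepsilon)}$ oracle calls and arithmetic operations constructs a deterministic policy with robustness ratio at least $\frac{50}{111}(1-7\varepsilon)$. In particular, taking $\varepsilon=10^{-4}$, a $0.45$-robust policy can be constructed in polynomial time.*

Earlier policies imitate algorithms that return a density-greedy set or a single item. Even with known capacity, taking the better of the greedy set and the best single item has ratio at most $0.42945$ [6]; see [1] for the exact value. Both theorems exceed this limit.

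### Approach and credit

We prove a stronger guarantee that supports induction on the residual instance. The policy of Theorem 1 obtains value at least
$$f(Q)\cdot\frac{C}{s(Q)+\max\{C,s(Q)\}}\tag{1}$$
for every set $Q$ whose items each have size at most $C$, even if $s(Q)>C$. The same expression determines which item to try next.

Trying a large valuable item ahead of denser ones goes back to the swap items of [3], and is also used in [4, 5]. For Theorem 2 we additionally use partial enumeration, as in [8], and the standard greedy estimate [9]. We also use a restart argument in the spirit of round-or-cut methods [2].

**Notation.** Write $f(X\mid S)=f(S\cup X)-f(S)$. This quantity is non-increasing in $S$ and subadditive in $X$.

## 2. A general packing procedure

Fix $a\ge1$ and put
$$\kappa=1+a,\qquad M(r,q)=aq+\max\{r,q\}\qquad(r>0,\ q\ge0).$$
Theorem 1 uses $a=1$, and Theorem 2 uses $a=1.22$.

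### 2.1 Bundles and scores

The procedure works in rounds. In each round it has a packed set $S$ and a finite set $E$ of *available elements*. These are the available items and, in Section 4 only, some auxiliary elements.

Each element $e$ has a *width* $\omega(e)>0$ and a *size* $s(e)\ge\omega(e)$. For an item, the width equals the size. The elements have a fixed total order along which width is non-decreasing.

The round also has a family of subsets of $E$, called *bundles*, with values $g(T)\ge0$. We require:

- **(F1)** The empty set is a bundle of value 0. Deleting the last element of a nonempty bundle gives a bundle.
- **(F2)** For each available item $i$, the set $\{i\}$ is a bundle of value $f(i\mid S)$. If $i$ is the last element of a bundle $T$, then $g(T)\le f(i\mid S)+g(T\setminus\{i\})$.

For Theorem 1, the bundles are simply all sets of available items, and $g(T)=f(T\mid S)$.

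The size of a bundle is the sum of the sizes of its elements. Its width is the largest width of its elements, or 0 if it is empty. Define the *score* of $T$ at scale $r>0$, and the best score, by
$$\rho(T,r)=\frac{g(T)}{M(r,s(T))},\qquad \Lambda(r)=\max_T\rho(T,r).$$
Three facts follow directly from the definition of $M$:

- $\rho(T,r)$ is non-increasing in $r$.
- $r\rho(T,r)$ is non-decreasing in $r$.
- $\rho(T,r)=g(T)/(\kappa s(T))$ whenever $r\le s(T)$.

### 2.2 Critical elements

Let $\Lambda_{\le e}(r)$ be the best score among bundles with no element after $e$. Let $\Lambda_{<e}(r)$ be the best score among bundles whose elements all precede $e$. Call $e$ *critical* if
$$\Lambda_{\le e}(\omega(e))>\Lambda_{<e}(\omega(e)).$$

**Lemma 3.** *If no element is critical, every bundle has value 0. Otherwise, let $p$ be the last critical element, and suppose that $p$ is an item. Put $c=s(p)$ and $\lambda=\Lambda(c)$. Then $\lambda>0$ and the following hold.*

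*(a) For every $r\ge c$, the score $\Lambda(r)$ is attained by a bundle of width at most $r$.*

*(b) There is a bundle $T$ with last element $p$ whose size $\sigma=s(T)$ satisfies*
$$c\le\sigma<2c,\qquad g(T)=\kappa\lambda\sigma,\qquad f(p\mid S)\ge\lambda\bigl(\sigma+(a-1)c\bigr).$$

*Proof.* Let $e$ be non-critical and let $r\le\omega(e)$. A bundle $T$ with last element $e$ has $s(T)\ge\omega(e)$. Hence
$$\rho(T,r)=\rho(T,\omega(e))\le\Lambda_{<e}(\omega(e))\le\Lambda_{<e}(r).$$
Therefore
$$\Lambda_{\le e}(r)=\Lambda_{<e}(r)\quad\text{if $e$ is non-critical and }r\le\omega(e).\tag{2}$$

Suppose that no element is critical. Apply (2) to all elements from last to first, with $r$ at most the smallest width. This gives $\Lambda(r)=0$, so all values are 0.

(a) The elements of width greater than $r$ form a final segment of the order. They come after $p$, so they are non-critical. Apply (2) to them from last to first.

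(b) Applying (2) with $r=c$ to all elements after $p$ gives
$$\lambda=\Lambda_{\le p}(c)>\Lambda_{<p}(c)\ge0.$$
So some bundle $T$ with last element $p$ has $\rho(T,c)=\lambda$. Since $\sigma\ge c$, this means $g(T)=\kappa\lambda\sigma$.

Put $T'=T\setminus\{p\}$ and $\eta=\sigma-c$. Since $\rho(\{p\},c)\le\lambda$, we have $f(p\mid S)\le\kappa\lambda c$. By (F2) and $\rho(T',c)\le\Lambda_{<p}(c)<\lambda$,
$$\kappa\lambda\eta\le g(T')<\lambda M(c,\eta).$$
This forces $\eta<c$, so $M(c,\eta)=c+a\eta$. Using (F2) again,
$$f(p\mid S)\ge\kappa\lambda(c+\eta)-\lambda(c+a\eta)=\lambda\bigl(\sigma+(a-1)c\bigr).\qquad\square$$

### 2.3 The procedure

Let $p,c,\lambda$ be as in Lemma 3. A *block* is a set $B$ of available items containing $p$ such that $x=s(B)$ and $v=f(B\mid S)$ satisfy

- **(B1)** $f(p\mid S)\ge\lambda x$,
- **(B2)** $v\ge\lambda(x+c)$,
- **(B3)** $av\ge\kappa\lambda x$.

**Observation 4.** *If the bundle $T$ of Lemma 3(b) consists of items and $g(T)=f(T\mid S)$, then $T$ is a block.*

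Indeed, in this case $x=\sigma\ge c$ and $v=\kappa\lambda x$. Condition (B1) follows from Lemma 3(b), (B2) from $\kappa\ge2$, and (B3) from $a\ge1$.

Initially $S=\emptyset$ and all items are available. **One round** of the procedure is as follows.

1. If no element is critical, stop. Otherwise let $p$ be the last critical element, and choose a block $B$.
2. Try $p$. If it does not fit, delete all elements of width at least $s(p)$ and begin a new round.
3. If $p$ fits, try the other items of $B$ in a fixed order. If one does not fit, stop. If all fit, add $B$ to $S$, remove it from $E$, and begin a new round.

Every round except the last removes an item, so there are at most $n+1$ rounds. In both applications we will verify the following conditions.

- **(P1)** Every critical element is an item, and the set $B$ chosen in step 1 is a block.
- **(P2)** If $p$ does not fit, every bundle of width less than $s(p)$ is a bundle of the next round, with the same value.
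- **(P3)** If all of $B$ is packed, then for every bundle $Q$, the set $Q\setminus B$ is a bundle of the next round. Its value there is at least $g(Q)-f(B\mid S)$.

A *run* is an execution at a fixed capacity. For Section 4 we also need *forced runs*. A forced run is the same, except that at one trial an item that does not fit is packed anyway, and the execution ends there.

**Proposition 5.** *Consider a run or forced run whose rounds satisfy (F1), (F2) and (P1)–(P3). Suppose that a round starts with packed set $S$ and remaining capacity $r>0$. Then, for every bundle $Q_0$ of that round with width at most $r$, the final packed set $S^*$ satisfies*
$$f(S^*\mid S)\ge r\,\rho(Q_0,r).$$

*Proof.* We use backward induction over the rounds. If no element is critical, then $g(Q_0)=0$ and there is nothing to prove. Otherwise let $p,c,\lambda,B,x,v$ be as above.

**Case 1: $r<c$.** If $p$ is discarded, then $Q_0$ survives by (P2), and the induction hypothesis applies. If $p$ is forced in, then (B1) gives
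$$f(p\mid S)\ge\lambda c\ge c\,\rho(Q_0,c)\ge r\,\rho(Q_0,r).$$

In the remaining cases $r\ge c$, so $\Lambda(r)\le\lambda$. We show that $f(S^*\mid S)\ge r\Lambda(r)$.

**Case 2: $c\le r<x$.** The item $p$ is packed, and $f(p\mid S)\ge\lambda x\ge\lambda r$ by (B1).

**Case 3: $x\le r\le x+c$.** All of $B$ is packed, and $v\ge\lambda r$ by (B2).

**Case 4: $r>x+c$.** All of $B$ is packed, leaving capacity $r'=r-x>c$. Put $\mu=\Lambda(r')$, computed in the current round. Since $\mu\ge\Lambda(r)$, it suffices to show $f(S^*\mid S)\ge\mu r$.

By Lemma 3(a), some bundle $Q$ of width at most $r'$ has score $\mu$ at scale $r'$. Write $q=s(Q)$ and $m=M(r',q)$, so that $g(Q)=\mu m$.

By (P3), the next round has the bundle $Q\setminus B$. It has width at most $r'$, size at most $q$, and value at least $\max\{0,g(Q)-v\}$. The induction hypothesis and $m-r'\ge aq$ give
$$f(S^*\mid S)\ \ge\ v+\frac{r'}{m}\max\{0,g(Q)-v\}\ \ge\ \max\Bigl\{v,\ \mu r'+\frac{aqv}{m}\Bigr\}.$$
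So it is enough to prove
$$aqv\ge x\,g(Q)\qquad\text{or}\qquad v\ge\mu r.$$
We use $g(Q)\le\lambda M(c,q)$, which holds because $\lambda=\Lambda(c)$.

- If $q\ge c$, then (B3) gives $aqv\ge\kappa\lambda xq\ge x\,g(Q)$.
- If $q<c$ and $aq\ge x$, then (B2) gives $aqv\ge\lambda aq(x+c)\ge\lambda x(aq+c)\ge x\,g(Q)$.
- If $q<c$ and $aq<x$, then $m=r'+aq$, and $t\mapsto(t+x)/(t+aq)$ is decreasing. By (B2),
$$\mu r=g(Q)\,\frac{r'+x}{r'+aq}\le g(Q)\,\frac{c+x}{c+aq}\le\lambda(c+x)\le v.\qquad\square$$

## 3. Proof of Theorem 1

Take $a=1$ and use no auxiliary elements. In each round, every set $T$ of available items is a bundle, with $g(T)=f(T\mid S)$. Let $B$ be the bundle of Lemma 3(b), breaking ties by a fixed rule. This defines a deterministic policy that does not use $C$.

Conditions (F1), (F2) and (P2) are immediate, and (P1) follows from Observation 4. Condition (P3) follows from monotonicity:
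$$f(Q\setminus B\mid S\cup B)=f(S\cup B\cup Q)-f(S\cup B)\ge f(Q\mid S)-f(B\mid S).\tag{3}$$

Proposition 5, applied to the first round, gives the bound (1). If $s(Q)\le C$, this bound equals $f(Q)\,C/(s(Q)+C)$, which is at least $f(Q)/2$. $\square$

## 4. Proof of Theorem 2

To run the procedure efficiently, we enumerate the large items of a possible optimal solution. We represent its small items by one auxiliary element, which stands for the unverified hypothesis that suitable small items exist. When the procedure needs those items, a greedy routine either finds adequate substitutes or proves the hypothesis false. False hypotheses that cause trouble are removed in simulation, before any real packing.

Throughout this section,
$$a=\frac{61}{50},\qquad\kappa=\frac{111}{50},\qquad\theta=\frac\kappa a=\frac{111}{61}.$$
Note that $1.8<\theta<2$ and $\theta(a-1)=1221/3050>0.4$. All ties are broken by fixed rules.

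### 4.1 Hypotheses

With $i$ ranging over $N$ and $j$ over the integers in $[0,n/\varepsilon]$, let
$$\mathcal K=\{s(i)(1+j\varepsilon)\},\qquad\mathcal W=\{f(\{i\})(1+j\varepsilon)\}.$$

A *hypothesis* is a triple $h=(K,Z,W)$ with $K\in\mathcal K$, $W\in\mathcal W$ and $Z\subseteq N$. We require that $s(Z)\le(1+\varepsilon)K$ and that every item of $Z$ has size greater than $\varepsilon K$. Thus $|Z|\le1+1/\varepsilon$, and there are $n^{O(1/\varepsilon)}$ hypotheses.

To $h$ we associate the numbers
$$b=\varepsilon K,\qquad d=(1+4\varepsilon)K-s(Z),\qquad D=d+2b.$$
Since $d\ge3b$, we have $d\ge0.6D$.

Call $h$ *true* if there is a set $R$ of items, each of size at most $b$, with $s(R)\le d$ and $f(Z\cup R)\ge W$.

We treat $h$ as an auxiliary element of width $b$ and size $D$. Among elements of equal width, items precede hypotheses. When the packed set is $S$, define
$$u_h=\max\{0,\ W-f(S\cup Z)\}.$$

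The procedure starts with all items and some set $\mathcal H$ of hypotheses available. As long as $h$ is available, step 2 has deleted no item of size at most $b$. So every such item is packed or available.

### 4.2 The filling routine

The routine takes an available hypothesis $h$ and a set $X\subseteq Z$. It starts with $G=\emptyset$ and keeps track of the *deficit*
$$\Delta=u_h-f(G\mid S\cup X).$$
One step adds to $G$ an item $i\notin S\cup X\cup G$ satisfying
$$s(i)\le b\qquad\text{and}\qquad f(i\mid S\cup X\cup G)\ge\frac{s(i)}{d}\,\Delta.\tag{4}$$
If there is no such item, the routine *refutes* $h$ and the execution is aborted. We use two different stopping rules below. Under both, a step is attempted only when $\Delta>0$.

**Lemma 6.** *A true hypothesis is never refuted.*

*Proof.* Let $R$ witness that $h$ is true, and put $Y=S\cup X\cup G$. Since $\Delta>0$, we have $u_h=W-f(S\cup Z)$. Using $X\subseteq Z$,
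$$\sum_{i\in R\setminus Y}f(i\mid Y)\ \ge\ f(R\mid Y\cup Z)\ \ge\ W-f(S\cup Z\cup G)\ =\ u_h-f(G\mid S\cup Z)\ \ge\ \Delta.$$
So $R\setminus Y$ is nonempty. Its size is at most $d$, so one of its items satisfies (4). $\square$

### 4.3 The bundles

The procedure keeps a list $\mathcal L$ of item sets, initially empty. At the start of each round, for each available hypothesis $h$, it runs the filling routine with $X=\emptyset$ until $s(G)\ge b$ or $\Delta\le0$. It appends the resulting set $G_h$ to $\mathcal L$. Sets are never removed from $\mathcal L$ during a run.

Let $A$ be the set of available items. The round has two kinds of bundles.

- **Plain bundles** are the empty set, the singletons of $A$, and all initial segments (in the fixed order) of $L\cap A$ for $L\in\mathcal L$. Their value is $g(T)=f(T\mid S)$.
- **Mixed bundles** are the sets $X\cup\{h\}$, where $h=(K,Z,W)$ is available and $X\subseteq Z\cap A$. Their value is $g(X\cup\{h\})=f(X\mid S)+u_h$.

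In a mixed bundle, $h$ is the first element, because the items of $Z$ have size greater than $b$. Conditions (F1), (F2) and (P2) now follow directly from the definitions.

For (P3), note that $Q\setminus B$ is always a bundle of the next round. For plain bundles, the required inequality is (3). For a mixed bundle, $X\subseteq Z$ implies
$$f(S)+g(X\cup\{h\})=\max\{f(S\cup X),\ W-f(Z\mid S\cup X)\}.$$
Packing $B$ replaces $S\cup X$ by its superset $S\cup B\cup X$, so the right side does not decrease. Meanwhile $f(S)$ increases by $f(B\mid S)$. This proves (P3).

The next two lemmas establish (P1) in every round in which no hypothesis is refuted.

**Lemma 7.** *No hypothesis is critical.*

*Proof.* The only bundle with last element $h$ is $\{h\}$, and $\rho(\{h\},b)=u_h/(\kappa D)$. The set $G_h$ is a plain bundle whose elements precede $h$. So it suffices to show that $\rho(G_h,b)\ge u_h/(\kappa D)$.

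Put $y=s(G_h)$ and $w=f(G_h\mid S)$. By the stopping rule, $y<2b$.

If $w\ge u_h$, the claim follows from $M(b,y)\le2\kappa b\le\kappa D$.

Otherwise $y\ge b$. The deficit was at least $u_h-w$ at every step, so summing (4) gives $w\ge y(u_h-w)/d$. Hence $w/y\ge u_h/(d+y)\ge u_h/D$. Since $\rho(G_h,b)=w/(\kappa y)$, the claim follows. $\square$

Now let $p,c,\lambda,T,\sigma$ be as in Lemma 3. The procedure chooses its block as follows.

- If $T$ is plain, take $B=T$. This is a block by Observation 4.
- If $T=X\cup\{h\}$ is mixed, run the filling routine on $h$ and $X$ until $\Delta\le\theta\lambda d$. Take $B=X\cup G$.

**Lemma 8.** *In the mixed case, $B$ is a block.*

*Proof.* The set $B$ consists of available items and contains $p\in X$. We have $c+D\le\sigma<2c$, so $D<c$. Since $\rho(\{h\},c)\le\lambda$,
$$u_h\le\lambda(c+aD).\tag{5}$$

*Value.* By the stopping rule and $g(T)=\kappa\lambda\sigma$,
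$$v\ge f(X\mid S)+u_h-\theta\lambda d=\lambda(\kappa\sigma-\theta d).\tag{6}$$

*Size.* We claim that
$$s(G)\le b+(a-1)(c+D).\tag{7}$$
This is clear if $G=\emptyset$. Otherwise let $\ell$ be the size of $G$ before its last item was added. By (4), adding an item $i$ multiplies the deficit by at most $1-s(i)/d\le e^{-s(i)/d}$. The deficit exceeded $\theta\lambda d$ before the last step, so
$$\ell\le d\,\ln\frac{u_h}{\theta\lambda d}.$$
The tangent to the logarithm at $2.5$, together with $\ln2.5<0.917$, gives $\ln t\le0.4t-0.083$ for all $t>0$. Using (5) and $\theta d\ge1.8\cdot0.6D=1.08D$, we obtain
$$\theta\ell\ \le\ 0.4\,\frac{u_h}{\lambda}-0.083\,\theta d\ \le\ 0.4c+0.488D-0.089D\ \le\ 0.4(c+D).$$
Since $0.4<\theta(a-1)$, this gives $\ell\le(a-1)(c+D)$. The last item has size at most $b$, which proves (7).

Because $s(X)=\sigma-d-2b$, it follows that
$$x=s(B)\le\sigma-d+(a-1)(c+D).\tag{8}$$

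*The block conditions.* Since $(a-1)D\le d$, inequality (8) gives $x\le\sigma+(a-1)c$. Together with Lemma 3(b), this proves (B1).

Since $c+D\le\sigma$, inequality (8) also gives $x\le a\sigma-d$. By (6) and $\theta<2$,
$$v-\lambda x\ge\lambda\bigl(\sigma-(\theta-1)d\bigr)\ge\lambda(\sigma-d)\ge\lambda c,$$
which is (B2). Finally, $\kappa=\theta a$, so (6) gives $v\ge\theta\lambda(a\sigma-d)\ge\theta\lambda x$. This is (B3). $\square$

### 4.4 Constructing the policy

Start with $\mathcal H$ equal to the set of all hypotheses. Simulate the procedure once for each capacity $K\in\mathcal K$, using the same $\mathcal H$ in all these runs. If a hypothesis is refuted in any run, delete it from $\mathcal H$ and restart all simulations.

Each restart deletes a hypothesis, so there are $n^{O(1/\varepsilon)}$ restarts. A run has at most $n+1$ rounds, and each round adds at most $|\mathcal H|$ sets to $\mathcal L$. Every round therefore has $n^{O(1/\varepsilon)}$ bundles, and the critical elements and the bundle $T$ can be found by enumeration. The total work is $n^{O(1/\varepsilon)}$.

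In the final pass no hypothesis is refuted, so all its runs satisfy the assumptions of Proposition 5. By Lemma 6, $\mathcal H$ still contains every true hypothesis.

These runs are executions of a single deterministic procedure that sees only whether each tried item fits. Their union is therefore a decision tree with at most $n|\mathcal K|$ trial nodes. **The output policy follows this tree, and stops when it reaches a leaf or an outcome that leads out of the tree.**

### 4.5 The robustness ratio

Fix a capacity $C$ and an optimal set $O$ for it. We may assume $f(O)>0$.

Let $o$ be a largest item of $O$. Since $s(o)\le s(O)\le n\,s(o)$, there is $K\in\mathcal K$ with
$$s(o)\le K\le s(O)\le(1+\varepsilon)K.$$
Similarly, using a most valuable item of $O$ and subadditivity, there is $W\in\mathcal W$ with
$$W\le f(O)\le(1+\varepsilon)W.$$

Let $Z=\{i\in O:s(i)>\varepsilon K\}$. The hypothesis $h=(K,Z,W)$ is true, with witness $R=O\setminus Z$. So $Q_0=Z\cup\{h\}$ is a bundle of the first round. It has width at most $K$, size $(1+6\varepsilon)K$, and value at least $W$.

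By Proposition 5, the run at capacity $K$, and every forced version of it, ends with value at least
$$K\rho(Q_0,K)\ \ge\ \frac{W}{\kappa(1+6\varepsilon)}\ \ge\ \frac{f(O)}{\kappa(1+\varepsilon)(1+6\varepsilon)}\ \ge\ \frac{50}{111}(1-7\varepsilon)f(O).\tag{9}$$

Now execute the output policy at the actual capacity $C\ge K$. If all outcomes agree with the run at capacity $K$, then (9) applies directly. Otherwise, the first disagreement is an item that fits at capacity $C$ but not at capacity $K$. Immediately after that trial, the packed set is the final set of a forced run at capacity $K$. So it satisfies (9), and later trials cannot decrease its value. $\square$

## 5. What remains open

Theorem 1 determines the optimal robustness ratio of deterministic adaptive policies. We do not know whether $1/2$, or $1/2-\varepsilon$, can be reached in polynomial time. Our policies use adaptivity, so the optimal ratio for a fixed order of items is not settled here. Neither is the question of whether randomization can beat $1/2$.
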